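% Claude. Autonomous unpublished manuscript
\magnification=1100
\def\p{\par\vskip .2cm}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\O{{\cal O}}
\def\Spec{{\rm Spec\,}}
\def\rat{\cdot\!\cdot\!\!\to}

\centerline{\bf BETTI NUMBERS OF BIRATIONAL MINIMAL MODELS}
\centerline{\bf VIA MORSE THEORY}\p\p\p

\noindent
{\bf Introduction}\p

From dimension three on, a birational class may contain many minimal
models, and their cohomology rings may differ. Their Betti numbers,
however, agree when the models are smooth. Batyrev [B1] discovered this
for Calabi-Yau manifolds, and Wang [W1] proved the following general
form. The purpose of this paper is to give it a simpler proof.\p

{\bf Theorem A.} {\it Let $X$ and $X'$ be smooth complex projective
varieties, and let $f\colon X\rat X'$ be birational, with exceptional
loci $Z\subset X$ and $Z'\subset X'$. Suppose that $K_X$ has
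non-negative degree on every curve in $Z$, and $K_{X'}$ on every curve
in $Z'$. Then $b_i(X)=b_i(X')$ for all $i$. The hypothesis always holds
if $X$ and $X'$ are minimal models.}\p

The known proofs first show that $K_X$ and $K_{X'}$ agree on a common
resolution, and then call on one of three large theories. Batyrev and
Wang use reduction mod $p$, $p$-adic integration and the Weil
conjectures. Kontsevich [Kn] and Denef-Loeser [DL] use the change of
variables theorem on arc spaces, together with mixed Hodge theory. The
third route (see [W2]) is a blow-up computation, with the difficulty
lying in the weak factorization theorem [AKMW].\par

The proof below needs none of these. Besides Bertini's theorem,
Zariski's main theorem and the Hodge index theorem for surfaces, it
quotes two results: functorial resolution of singularities (1.1), and
Frankel's 1959 formula for the Betti numbers of a projective manifold
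with a $\C^*$-action (2.2). All sums are finite, and the only cohomology
that occurs is the singular cohomology of smooth projective varieties.\par

Here is the idea. By one blow-up of $X\times\P^1$ and one resolution, we
realize $X$ and the common resolution $Y$ as the two ends of a
projective manifold with a $\C^*$-action. We then write down a sum over
the fixed components which depends periodically on a real parameter
$\theta$. Frankel's formula shows that this sum has no jumps. The
invariance of the form $dz/z$ on $\P^1$ shows that every term, except
those of the two ends, is a step function. Going once around the period
therefore gives a relation between the two ends alone. It expresses the
Betti numbers of $X$ by data on $Y$ which are the same for $X'$.\par

The same argument recovers two known refinements of Theorem A. The first
is due to Kontsevich [Kn]; for the second, see [SS] and the earlier work
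cited there.\p

{\bf Theorem B.} {\it In the situation of Theorem A, the Hodge numbers
of $X$ and $X'$ agree, and $H_i(X,\Z)\cong H_i(X',\Z)$ for all $i$.}\p

The birational input, which is standard, is proved in \S1. The new step
is in \S2. The manifold to which it is applied in \S3 is a birational
cobordism in the sense of W\l odarczyk [Wl], built as in [AKMW; \S2].
Theorem B is proved in \S4, and \S5 records the sources of the other
ideas.\p\p\p

\noindent
{\bf \S1 Birational Geometry}\p

Varieties are irreducible and defined over $\C$. We use Hironaka's
theorem [Hi] in its textbook functorial form.\p

{\bf 1.1. Resolution.} Let $V$ be a variety and $T\ne V$ a closed subset
with $V-T$ smooth. There is a smooth variety $R(V,T)$ with a projective
morphism to $V$, which is an isomorphism over $V-T$, such that the
preimage of $T$ is a simple normal crossing divisor. For every smooth
morphism of varieties $g\colon V_1\to V$ one has
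$$
R(V_1,g^{-1}T)=V_1\times_V R(V,T),
$$
and a $\C^*$-action on $V$ which preserves $T$ lifts to $R(V,T)$. (Resolve
$V$ and then principalize the pull-back of the ideal of $T$; see
[K2; 3.36, 3.35, 3.9.1].)\p

Now let $f$ be as in Theorem A, and put $n=\dim X$. By definition of the
exceptional loci, $U:=X-Z\cong X'-Z'$ is the largest open set on which
$f$ is an isomorphism. Let $\Gamma\subset X\times X'$ be the closure of
the graph of $f$. It contains $U$, and $\Gamma-U$ is the preimage both
of $Z$ and of $Z'$. Put
$$
Y:=R(\Gamma,\Gamma-U),
$$
with projections $\phi\colon Y\to X$ and $\phi'\colon Y\to X'$. This
construction is symmetric in $X$ and $X'$. Let $K_{Y/X}$ and $K_{Y/X'}$
be the divisors of the Jacobian determinants of $\phi$ and $\phi'$. They
are effective, and exceptional for $\phi$ and $\phi'$ respectively.\par

The next lemma is the usual negativity argument (cf.\ [K1], [W1; 1.4]).
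It is the only place where the hypothesis on curves is used.\p

{\bf Lemma 1.2.} {\it $K_{Y/X}=K_{Y/X'}$.}\p

{\it Proof.} Write $\Delta:=K_{Y/X}-K_{Y/X'}=\Delta_+-\Delta_-$, with
$\Delta_\pm$ effective and without common components. If $\phi'$
contracts a curve $C$, then $C$ misses $U$, so $\phi(C)\subset Z$. Since
$\Delta\sim\phi'^*K_{X'}-\phi^*K_X$, we get
$$
\Delta.C=-K_X.\phi_*C\le 0. \leqno (1.3)
$$

Suppose that $\Delta_-\ne 0$. As $\Delta_-\le K_{Y/X'}$, the image
$\phi'(\Delta_-)$ has dimension $d\le n-2$. Cut $Y$ by the pull-backs of
$d$ general hyperplane sections of $X'$ and by $n-2-d$ general
hyperplane sections of $Y$. We obtain a smooth surface $S$, each
component of which meets $U$, with $S\cap\Delta_+\cap\Delta_-$ finite.
The divisor $b:=\Delta_-|_S$ is effective and nonzero, and $\phi'(b)$ is
finite. The pull-back to $S$ of an ample divisor on $X'$ has positive
square on each component and is orthogonal to $b$. Hence $b^2<0$ by the
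Hodge index theorem, and $\Delta.b=\Delta_+.b-b^2>0$. This contradicts
(1.3). So $\Delta\ge 0$, and by symmetry $\Delta=0$. Q.E.D.\p

{\bf Corollary 1.4.} {\it $\Gamma\to X$ is the blow-up of an ideal sheaf
whose zero set is $Z$. The same holds for $\Gamma\to X'$ and $Z'$.}\p

{\it Proof.} Embed $X'$ in a projective space, so that $f$ is given by a
linear system without fixed components. Then $\Gamma$ is the blow-up of
its base ideal, whose zero set is the complement of the domain of
definition $X^\circ\supset U$ of $f$. By Lemma 1.2 and the chain rule,
the Jacobian of $f$ has no zeros on $X^\circ$. Thus $f|_{X^\circ}$ is
\'etale and birational, hence an open immersion by Zariski's main
theorem. So $X^\circ=U$. Q.E.D.\p\p\p

\noindent
{\bf \S2 Morse Theory and $\C^*$-Actions}\p

Fix a real number $t>1$ and put $q=t^2$. For $V$ smooth and projective,
possibly disconnected or empty, put $P(V)=\sum_i b_i(V)\,t^i$.\p

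{\bf 2.1. Frankel's formula.} Let $\C^*$ act on a smooth projective $N$.
The fixed locus is smooth; we call its connected components the {\it
fixed components}. Along a fixed component $F$, an element
$\lambda\in\C^*$ acts on the tangent spaces of $N$ with eigenvalues
$\lambda^w$. The integers $w$, counted with multiplicity, are the {\it
weights} of $N$ at $F$. An equivariant line bundle likewise has one
weight at $F$. Let $d_+(F,N)$ and $d_-(F,N)$ be the numbers of positive
and of negative weights of $N$ at $F$. Frankel [Fr] proved that the
moment map of $S^1\subset\C^*$ is a perfect Morse-Bott function, whose
critical set is the fixed locus. For this function and its negative,
the statement reads
$$
\sum_F P(F)\,q^{d_-(F,N)}=P(N)=\sum_F P(F)\,q^{d_+(F,N)}. \leqno (2.2)
$$

Write $\{x\}\in[0,1)$ for the fractional part of $x$. For $\theta\in\R$
put
$$
\alpha_F(\theta)=\sum_w\{w\theta\},
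$$
summed over the weights of $N$ at $F$. We say that a function on $\R$
{\it has no jumps} if at every point its left and right limits exist and
are equal. Its value at the point itself plays no role.\p

{\bf Lemma 2.3.} {\it Let $L_1,\ldots,L_r$ be equivariant line bundles
on $N$, with weights $\ell_j(F)$, and let $h_1,\ldots,h_r$ be continuous
functions on $\R/\Z$. Then the function
$$
\theta\longmapsto\sum_F P(F)\,q^{\alpha_F(\theta)}
\prod_{j=1}^r h_j\big(\ell_j(F)\theta\big)
$$
has no jumps.}\p

{\it Proof.} Fix $\theta$ and let $\zeta=e^{2\pi i\theta}$. The fixed
locus of $\zeta$ is smooth and projective, and its tangent spaces are
the $1$-eigenspaces of $\zeta$. Each $F$ lies in one of its connected
components $C$, and $\C^*$ acts on $C$. It suffices to treat the terms
with $F\subset C$ for a single $C$.\par

The eigenvalues of $\zeta$ on $T_N|_C$ and on $L_j|_C$ are constant
along $C$. So the number
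$$
k=q^{\alpha_F(\theta)}\prod\nolimits_j h_j\big(\ell_j(F)\theta\big)
$$
is the same for all $F\subset C$. The weights of $C$ at $F$ are those
weights $w$ of $N$ for which $w\theta\in\Z$. For such a $w$, the left
and right limits of $x\mapsto\{wx\}$ at $\theta$ are $1$ and $0$ if
$w>0$, and they are $0$ and $1$ if $w<0$. All other summands of
$\alpha_F$ are continuous at $\theta$. The left and right limits of our
partial sum are therefore
$$
k\sum_{F\subset C}P(F)\,q^{d_+(F,C)}
\qquad{\rm and}\qquad
k\sum_{F\subset C}P(F)\,q^{d_-(F,C)}.
$$
Both equal $kP(C)$ by (2.2). Q.E.D.\p

{\bf 2.4. Adding a divisor.} Let $\C^*$ act on a smooth projective
variety $M$. Let $D_1,\ldots,D_r$ be the components of an invariant
simple normal crossing divisor, and let $a_1,\ldots,a_r\ge 0$ be
integers. For $J\subset\{1,\ldots,r\}$ put $D_J=\bigcap_{j\in J}D_j$,
with $D_\emptyset=M$.\par

Linearize $\O(D_j)$ so that its canonical section is invariant, and let
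$\ell_j(F)$ be its weight at a fixed component $F$ of $M$. Then
$\ell_j(F)=0$ unless $F\subset D_j$, and $\O(D_j)|_{D_j}$ is
equivariantly the normal bundle of $D_j$. Each $F\cap D_J$ is smooth,
being a union of fixed components of $D_J$. Define
$$
c_j={q-1\over q^{a_j+1}-1},\qquad
s(F)=\sum_J P(F\cap D_J)\prod_{j\in J}(c_j-1).
$$\p

{\bf Proposition 2.5.} {\it Suppose that $M$ has two fixed components
$F_0$ and $F_\infty$ of codimension one, with normal weights $1$ and
$-1$, neither of which lies in any $D_j$. Suppose that at every other
fixed component $F$, the weights $w$ of $M$ satisfy
$$
\sum_w w+\sum_j a_j\ell_j(F)=0. \leqno (2.6)
$$
Then $s(F_0)=s(F_\infty)$.}\p

{\it Proof.} We first show that the following function of period one
has no jumps:
$$
\Phi(\theta)=\sum_F s(F)\,
q^{\alpha_F(\theta)+\sum_j a_j\{\ell_j(F)\theta\}}. \leqno (2.7)
$$
Here $\alpha_F$ is formed with the weights of $M$. By the choice of
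$c_j$, the function $c_jq^{(a_j+1)x}-q^x$ takes the same value at $x=0$
and at $x=1$. So
$$
h_j(x):=c_j\,q^{(a_j+1)\{x\}}-q^{\{x\}}
$$
is continuous on $\R/\Z$. Let $\Phi_J$ be the function of Lemma 2.3 for
$N=D_J$, with the bundles $\O(D_j)$ and the functions $h_j$, $j\in J$.
We claim that $\Phi=\sum_J\Phi_J$.\par

Fix $F$ and write $x_j=\{\ell_j(F)\theta\}$. Along $F\cap D_J$, the
weights of $D_J$ are those of $M$ with the $\ell_j(F)$, $j\in J$,
removed. So the components of the sets $F\cap D_J$ contribute to
$\sum_J\Phi_J(\theta)$ the total
$$
q^{\alpha_F(\theta)}\sum_J P(F\cap D_J)
\prod_{j\in J}\big(c_j\,q^{a_jx_j}-1\big). \leqno (2.8)
$$
If $F\not\subset D_j$, then $x_j=0$. If $F\subset D_j$, then $F\cap D_J$
is unchanged by adding $j$ to $J$, so $x_j$ enters the sum in (2.8) only
through the overall factor $1+(c_jq^{a_jx_j}-1)=c_jq^{a_jx_j}$. Hence
that sum is $q^{\sum_j a_jx_j}$ times its value at
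$x_1=\cdots=x_r=0$, which is $s(F)$. This proves the claim, and so
$\Phi$ has no jumps.\par

Now let $0<\theta<1$. The terms of $F_0$ and $F_\infty$ in (2.7) are
$s(F_0)q^\theta$ and $s(F_\infty)q^{1-\theta}$. For every other $F$, the
exponent in (2.7) is piecewise linear in $\theta$, with slope zero by
(2.6). The remaining terms thus add up to a step function without jumps.
So there is a constant $\gamma$ such that
$$
\Phi(\theta)=s(F_0)\,q^\theta+s(F_\infty)\,q^{1-\theta}+\gamma
$$
for all but finitely many $\theta\in(0,1)$. Finally, $\Phi$ is periodic
and has no jump at $0$, so its right limit at $0$ equals its left limit
at $1$:
$$
s(F_0)+q\,s(F_\infty)+\gamma=q\,s(F_0)+s(F_\infty)+\gamma.
$$
As $q>1$, we get $s(F_0)=s(F_\infty)$. Q.E.D.\p\p\p

\noindent
{\bf \S3 The Proof of Theorem A}\p

We apply Proposition 2.5 to compute $P(X)$ on a resolution. The
resulting formula is familiar from motivic integration (cf.\ [B2]).\p

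{\bf Theorem 3.1.} {\it Let $X$ be a smooth projective variety of
dimension $n$, and $I\subset\O_X$ a nonzero ideal sheaf with zero set
$Z$. Let $\Gamma$ be the blow-up of $I$, let $T\subset\Gamma$ be the
preimage of $Z$, and let $\phi\colon Y=R(\Gamma,T)\to X$ be the induced
map. Write $K_{Y/X}=\sum_j e_jE_j$, where the $E_j$ are the components
of $\phi^{-1}(Z)$, and put $E_J=\bigcap_{j\in J}E_j$, $E_\emptyset=Y$.
Then}
$$
P(X)=\sum_J P(E_J)\prod_{j\in J}
\Big({q-1\over q^{e_j+1}-1}-1\Big). \leqno (3.2)
$$\p

{\it Proof.} Let $\C^*$ act on $X\times\P^1$ by scaling the coordinate
$z$ of $\P^1$. Let $B$ be the blow-up of the invariant subscheme of
$X\times\P^1$ defined by $I+(z)$, and let $T_B\subset B$ be the preimage
of its support $Z\times\{0\}$. Then
$$
M:=R(B,T_B)
$$
is a smooth projective variety with a $\C^*$-action and an invariant
morphism $\pi\colon M\to X$. Let $D_1,\ldots,D_r$ be the components of
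the preimage of $T_B$. Their complement in $M$ is
$(X\times\P^1)-(Z\times\{0\})$.\p

{\it The two ends.} The divisor $F_\infty:=X\times\{\infty\}$ is a fixed
component of $M$. It has normal weight $-1$ and meets no $D_j$.\par

For the other end, let $\Spec A\subset X$ be an affine open set and
$g\ne 0$ a section of $I$ over it. The chart of $\Gamma$ attached to $g$
is $\Gamma_g=\Spec A[I/g]$. The chart of $B$ attached to $g$ is
$$
\Spec A[z,\,I/g,\,z/g]=\Gamma_g\times\Spec\C[u],\qquad u=z/g.
$$
On an overlap, $z/g'=(g/g')(z/g)$ and $g/g'$ is a unit. So these charts
form an open set $W\subset B$ which is the total space of a line bundle
over $\Gamma$, with $\C^*$ scaling the fibers. In each chart $T_B$ is
the set $g=0$, so $T_B\cap W$ is the preimage of $T$.\par

Apply (1.1) to the two smooth morphisms $W\to B$ and $W\to\Gamma$. It
shows that the preimage $\widetilde W$ of $W$ in $M$ is
$W\times_\Gamma Y$, a line bundle over $Y$. Its zero section
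$F_0\cong Y$ is compact and is the whole fixed locus of the open set
$\widetilde W$. Hence $F_0$ is a fixed component of $M$, with normal
weight $1$. It is the strict transform of $X\times\{0\}$. The nonempty
sets $D_j\cap\widetilde W$ are exactly the preimages of the $E_j$, and
we number them accordingly.\p

{\it The coefficients.} The rule
$$
\pi^*\omega\longmapsto\pi^*\omega\wedge{dz\over z},
$$
for local generators $\omega$ of $K_X$, defines an invariant rational
section $\sigma$ of $K_M\otimes\pi^*K_X^{-1}$. Away from the $D_j$ it
has simple poles along $z=0$ and $z=\infty$, and no other zeros or
poles. Thus
$$
{\rm div}\,\sigma=\sum\nolimits_j a_jD_j-F_0-F_\infty \leqno (3.3)
$$
for some integers $a_j$.\par

These integers are non-negative. Indeed, let $y$ be an equation of $D_j$
near a general point of $D_j$. There $dz/z$ is a constant multiple of
$dy/y$ plus a regular form. The $n$-form $\pi^*\omega$ restricts to zero
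on $D_j$, because $\pi(D_j)\subset Z$ has dimension less than $n$. So
$\pi^*\omega\wedge dy$ vanishes along $D_j$, and $\sigma$ has no pole
there.\par

Over the charts above we have $z=gu$, with $g$ a function on $X$. Hence
$\pi^*\omega\wedge dz/z=\phi^*\omega\wedge du/u$ on $\widetilde W$. It
follows that $a_j=e_j$ whenever $D_j$ meets $F_0$. In the notation of
2.4, $s(F_0)$ is therefore the right side of (3.2), while $s(F_\infty)$
is the left side.\p

{\it The weights.} Let $F$ be any other fixed component. As $\sigma$ is
invariant, (3.3) gives an equivariant isomorphism
$$
K_M\otimes\pi^*K_X^{-1}\cong\O\Big(\sum\nolimits_j a_jD_j\Big)
$$
on the open set $M-F_0-F_\infty$, which contains $F$. The weight of
$K_M$ at $F$ is $-\sum_w w$. That of $\pi^*K_X$ is zero, since $\C^*$
acts trivially on $X$. So $-\sum_w w=\sum_j a_j\ell_j(F)$, which is
(2.6). Proposition 2.5 now gives (3.2). Q.E.D.\p

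{\it Proof of Theorem A.} By Corollary 1.4, Theorem 3.1 applies to both
$X$ and $X'$, with the same variety $Y$ and the same divisors $E_j$,
namely the components of $Y-U$. By Lemma 1.2 the coefficients $e_j$ are
also the same. Hence $P(X)=P(X')$. This holds for every $t>1$, so
$b_i(X)=b_i(X')$ for all $i$. Q.E.D.\p\p\p

\noindent
{\bf \S4 An Example and The Proof of Theorem B}\p

{\bf Example 4.1.} The smallest case of Proposition 2.5 is the blow-up
formula for a point. Let $M$ be the blow-up of $X\times\P^1$ at $(x,0)$,
with exceptional divisor $D_1\cong\P^n$ and $a_1=n-1$. Then $F_0$ is the
blow-up $Y$ of $X$ at $x$. Between the two ends there is a single fixed
point. Its weights are $1,-1,\ldots,-1$ and it has $\ell_1=1$, so (2.6)
reads $(1-n)+(n-1)=0$. Since $c_1=1/P(\P^{n-1})$, the conclusion is
$P(X)=P(Y)-P(\P^{n-1})+1$.\p

{\it Proof of Theorem B.} The arguments of \S2 and \S3 apply to any
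number $q>1$ and any real valued invariant $P$ which is additive on
disjoint unions and satisfies (2.2). Frankel's formula has the following
refinements [CS], [CG], in which $d$ stands throughout for $d_+(F,N)$ or
throughout for $d_-(F,N)$:
$$
h^{a,b}(N)=\sum_F h^{a-d,b-d}(F),\qquad
H_i(N,\Z)\cong\bigoplus_F H_{i-2d}(F,\Z).
$$

By the first, we may take $P(V)=\sum h^{a,b}(V)\,t_1^at_2^b$ and
$q=t_1t_2$, for any $t_1,t_2>1$. So the Hodge numbers of $X$ and $X'$
agree. By the second, we may take $P(V)=\sum m_i(V)\,t^i$ and $q=t^2$,
where $m_i(V)$ counts the cyclic summands of a given prime power order
in the primary decomposition of $H_i(V,\Z)$. So the torsion subgroups of
$H_i(X,\Z)$ and $H_i(X',\Z)$ are isomorphic. The ranks agree by
Theorem A. Q.E.D.\p\p\p

\noindent
{\bf \S5 Further Remarks}\p

{\bf 5.1.} The closest earlier proof is the one by weak factorization.
The proof of that theorem in [AKMW] starts from a cobordism like $M$. It
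goes on to pass through the quotients of the cobordism, which are in
general singular, to make the transitions toroidal by blowing up torific
ideals, and to apply the factorization theorem for toroidal maps.
Proposition 2.5 replaces all of these later steps. No quotient is
formed, and the finite stabilizers are dealt with by applying (2.2) to
their fixed loci.\par

Like that proof, and unlike the proofs by integration, ours needs
resolution in its functorial form. Functoriality serves to lift the
action to $M$ and to identify the end $F_0$ with $Y$.\p

{\bf 5.2.} The quantity $s(F)$ is a Betti number version of Batyrev's
stringy $E$-function [B2], written with closed strata. The exponent
$\alpha_F(\theta)$ is the age of $e^{2\pi i\theta}$, as in the McKay
correspondence [IR]. Sums over fixed components, shifted by integer
parts of multiples of the weights, also occur in the Floer theory of
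$\C^*$-actions [RZ].\par

The plan of \S2 follows the proofs of rigidity theorems for genera
[AH], [BT]. There one shows that a sum over fixed components has no
poles, and in [BT] this is done by passing to the fixed loci of roots
of unity. For elliptic genera, Waelder [Wae] relates rigidity to the
blow-up formula, and Liu [Li] studies invariance under wall-crossing.
We have not found Lemma 2.3, Proposition 2.5 or this derivation of
Theorem A in the literature.\p

{\bf 5.3.} For Calabi-Yau manifolds there are two further approaches,
through Hamiltonian Floer theory [Mc] and through quantum cohomology
combined with weak factorization [KKPY].\p

{\bf 5.4.} The argument compares numerical invariants. It does not
produce a natural map between the cohomologies of $X$ and $X'$, which is
a question raised in [W1].\p\p\p

\noindent
{\bf References}\p

{\parindent=48pt
\item{[AKMW]} D. Abramovich, K. Karu, K. Matsuki, J. W\l odarczyk,
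{\it Torification and factorization of birational maps}, J. Amer.\
Math.\ Soc.\ {\bf 15} (2002), 531-572.
\item{[AH]} M. Atiyah, F. Hirzebruch, {\it Spin-manifolds and group
actions}, in Essays on Topology and Related Topics, Springer 1970, 18-28.
\item{[B1]} V. Batyrev, {\it Birational Calabi-Yau $n$-folds have equal
Betti numbers}, alg-geom/9710020.
\item{[B2]} V. Batyrev, {\it Stringy Hodge numbers of varieties with
Gorenstein canonical singularities}, alg-geom/9711008.
\item{[BT]} R. Bott, C. Taubes, {\it On the rigidity theorems of Witten},
J. Amer.\ Math.\ Soc.\ {\bf 2} (1989), 137-186.
\item{[CG]} J. Carrell, M. Goresky, {\it A decomposition theorem for the
integral homology of a variety}, Invent.\ Math.\ {\bf 73} (1983), 367-381.
\item{[CS]} J. Carrell, A. Sommese, {\it Some topological aspects of
$\C^*$ actions on compact Kaehler manifolds}, Comment.\ Math.\ Helv.\
{\bf 54} (1979), 567-582.
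\item{[DL]} J. Denef, F. Loeser, {\it Germs of arcs on singular algebraic
varieties and motivic integration}, Invent.\ Math.\ {\bf 135} (1999),
201-232.
\item{[Fr]} T. Frankel, {\it Fixed points and torsion on K\"ahler
manifolds}, Ann.\ of Math.\ {\bf 70} (1959), 1-8.
\item{[Hi]} H. Hironaka, {\it Resolution of singularities of an algebraic
variety over a field of characteristic zero}, Ann.\ of Math.\ {\bf 79}
(1964), 109-326.
\item{[IR]} Y. Ito, M. Reid, {\it The McKay correspondence for finite
subgroups of ${\rm SL}(3,\C)$}, in Higher Dimensional Complex Varieties,
de Gruyter 1996, 221-240.
\item{[KKPY]} L. Katzarkov, M. Kontsevich, T. Pantev, T.Y. Yu,
{\it Birational invariants from Hodge structures and quantum
multiplication}, arXiv:2508.05105.
\item{[K1]} J. Koll\'ar, {\it Flops}, Nagoya Math.\ J. {\bf 113} (1989),
15-36.
\item{[K2]} J. Koll\'ar, {\it Lectures on Resolution of Singularities},
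Ann.\ of Math.\ Stud.\ {\bf 166}, Princeton Univ.\ Press 2007.
\item{[Kn]} M. Kontsevich, lecture at Orsay, December 7, 1995.
\item{[Li]} H. Liu, {\it Invariance of elliptic genus under
wall-crossing}, arXiv:2405.12587.
\item{[Mc]} M. McLean, {\it Birational Calabi-Yau manifolds have the same
small quantum products}, Ann.\ of Math.\ {\bf 191} (2020), 439-579.
\item{[RZ]} A. Ritter, F. \v Zivanovi\'c, {\it Filtrations on quantum
cohomology from the Floer theory of $\C^*$-actions}, arXiv:2304.13026.
\item{[SS]} M. Satriano, E. Sundbo, {\it $K$-equivalence and integral
cohomology}, arXiv:2601.22085.
\item{[Wae]} R. Waelder, {\it Rigidity of differential operators and
Chern numbers of singular varieties}, arXiv:0902.4518.
\item{[W1]} C.-L. Wang, {\it On the topology of birational minimal
models}, J. Differential Geom.\ {\bf 50} (1998), 129-146.
\item{[W2]} C.-L. Wang, {\it $K$-equivalence in birational geometry},
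math/0204160.
\item{[Wl]} J. W\l odarczyk, {\it Birational cobordisms and factorization
of birational maps}, J. Algebraic Geom.\ {\bf 9} (2000), 425-449.
\par}

\bye
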